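\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\Rey}{\mathit{Re}}

\begin{document}

\title{A Sharp Criterion for Superdiffusion and the Range of Sneezed Aerosols\\
- Langevin Approach with Nonlinear Drag -}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the aerosols of a sneeze by a three-dimensional Langevin equation with nonlinear drag, gravity, evaporation and air flow, for an arbitrary initial velocity distribution. When the drag grows as the $p$-th power of the speed, $1<p<3$, we prove that the mean-square displacement (MSD) is superdiffusive just after emission if and only if the initial speed has a finite moment of some order above $3-p$. For the quadratic drag of a fast sphere, the MSD grows as $t^{\beta}$, $0<\beta<2$, if and only if the initial speed has a power tail of index $\beta$. The Cauchy distribution therefore gives normal diffusion, with a coefficient that we find exactly. We also determine, up to an explicit thermal term, the worst-case forward range over all air flows below a given envelope. For the Cauchy distribution and parameters from which Sugimoto and Umeno obtained 42~m, the required distance in still air lies between 1.92~m and 2.00~m.
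\end{abstract}

\maketitle

\section{Introduction}

Heavy-tailed velocities are a classical source of anomalous diffusion in non-equilibrium statistical mechanics. Castiglione {\it et al.} studied strong anomalous diffusion, where low and high moments scale differently \cite{Castiglione}. Nakao found such a moment spectrum for truncated L\'evy flights \cite{Nakao}, Rebenshtok {\it et al.} related it to non-normalizable densities \cite{Rebenshtok}, and Giberti {\it et al.} recently derived it by matching the bulk of a distribution to its tail \cite{Giberti}. Chechkin {\it et al.} showed that nonlinear friction can make the velocity variance of a L\'evy flight finite \cite{Chechkin}. Eon and Gradinaru \cite{Eon} and Kulik and Pavlyukevich \cite{Kulik} obtained small-noise limits of the position in one dimension, for friction $|u|^{p}$ and L\'evy noise of index $\beta$. The limit is Gaussian for $\beta+2p>4$ and non-Gaussian for $\beta+2p<4$. Reference \cite{Kulik} is mathematically the closest to our work. The idea of passing a velocity jump through the deterministic response of the drag is found there, although it is used at macroscopic times and not for moments just after emission.

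In this Letter, we consider the aerosols emitted by a sneeze. Sugimoto and Umeno described them by the Langevin equation with Stokes drag and a Cauchy initial velocity \cite{SU}. They reported {\it superdiffusion} with $\MSD=O(t^{2})$ and a required distance of about 42~m. Two points limit this conclusion. First, the position in their model has a Cauchy tail, so its MSD is infinite at every $t>0$. What grows as $t^{2}$ is the squared width, which is ballistic at short times for light tails as well. Second, the 42~m is set by aerosols emitted at a Reynolds number near 5000, where Stokes drag does not apply. Das {\it et al.} \cite{Das} and Lubarda and Lubarda \cite{Lubarda} included nonlinear drag and evaporation by computing trajectories numerically. Closed formulas for rectilinear motion without gravity, noise or evaporation go back to Klyachko, Serafini and Putnam, and were recently extended by Feng \cite{Putnam,Feng}. Bourouiba {\it et al.} \cite{Bourouiba} and Balachandar {\it et al.} \cite{Balachandar} modeled the puff of air that carries the aerosols. Here we keep all these effects and prove two things that, to our knowledge, are not available from these works. One is a necessary and sufficient condition for superdiffusion, together with the exact MSD law and its converse. The other is an optimal bound on the range, valid at all times without knowledge of the details of the flow.

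\section{Calculating the Moments of Position under Nonlinear Drag}

The position $\bm{x}$ and velocity $\bm{u}$ of an aerosol obey $\dot{\bm{x}}=\bm{u}$, $\bm{x}(0)=0$, and
\begin{equation}
d\bm{u}=\{-\bm{F}_t(\bm{u}-\bm{w}_t)+\bm{g}\}\,dt+b_t\,d\bm{B}_t,
\qquad \bm{F}_t(\bm{v})=\lambda_t(|\bm{v}|)\,\bm{v}.
\label{langevin}
\end{equation}
Here $\bm{w}_t$ is the air velocity at the aerosol, $\bm{g}$ is gravity, and $\bm{B}_t$ is a standard Brownian motion in $\mathbb{R}^3$. The friction rate $\lambda_t$ and the noise amplitude $b_t$ change as the aerosol evaporates. All of $\bm{w}_t,\lambda_t,b_t$ may be random and may depend on the past of the trajectory. Our statements hold for every solution. The initial velocity $\bm{u}_0$ is independent of $\bm{B}$ and not identically zero, and we put $H(s)=\Pr(|\bm{u}_0|>s)$. The assumptions are as follows.
\begin{itemize}
\item[(A)] Each $\lambda_t$ is positive and continuous on $[0,\infty)$ and piecewise $C^1$ on $(0,\infty)$, with $0\le s\lambda_t'(s)\le (K-1)\lambda_t(s)$ for a constant $K\ge1$. The initial rate $\lambda=\lambda_0$ is not random, $\lambda_t\ge\lambda$, and $0\le b_t\le b$ for a constant $b>0$.
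\item[(B)] $|\bm{w}_t|\le w_*$ for a constant $w_*$, and $\lambda_t\le(1+e(t))\lambda$ for a nonrandom nondecreasing $e(t)$ with $e(0+)=0$. As $s\to\infty$, $\lambda(s)\sim cs^{p-1}$ with $c>0$ and $p>1$.
\end{itemize}
We write $\gamma=\lambda(0)$ and $f(s)=s\lambda(s)$. Assumption (B) is used only in this section. The standard drag law of a sphere, given in Sec.~\ref{numerical}, has $K=p=2$. For $p=2$ we write $c=1/\ell$, where $\ell$ is a length.

The starting point is the following result. For every initial distribution and every $q>0$, as $t\to0$,
\begin{equation}
\langle|\bm{x}(t)|^{q}\rangle\sim (ts_t)^{q}\int_0^\infty H(s_tz)\,d\Phi^{q}(z),
\qquad s_t=(ct)^{-1/(p-1)},
\label{universal}
\end{equation}
where the two sides may be infinite together, and
\[
\Phi(z)=\int_0^1\left[z^{1-p}+(p-1)\theta\right]^{-1/(p-1)}d\theta .
\]
The function $\Phi$ is increasing, and $\Phi(z)\sim z$ as $z\to0$. At infinity it grows as $z^{2-p}/(2-p)$ for $p<2$ and is bounded for $p>2$. For $p=2$ it equals $\ln(1+z)$. Thus gravity, noise, evaporation and air flow all drop out at leading order.

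To derive Eq.~(\ref{universal}) we need an estimate that is uniform in $\bm{u}_0$, since the moments may be dominated by arbitrarily fast aerosols. Let $\bm{a}$ be either $0$ or $\bm{g}$, and let $\bm{v}$ solve $\dot{\bm{v}}=-\bm{F}_t(\bm{v})+\bm{a}$ with $\bm{v}(0)=\bm{u}_0$. Put $\bm{N}(t)=(\bm{g}-\bm{a})t+\int_0^tb_\tau\,d\bm{B}_\tau$ and $N^*(t)=\max_{\tau\le t}|\bm{N}(\tau)|$. We claim that
\begin{equation}
|\bm{u}(t)-\bm{v}(t)|\le\kappa w_*+(\kappa+1)N^*(t),\qquad \kappa=\frac{K+1}{2\sqrt K}.
\label{stability}
\end{equation}
The Jacobian of $\bm{F}_t$ is symmetric with eigenvalues $\lambda_t,\lambda_t,\lambda_t+s\lambda_t'$, so it lies between $\lambda_t$ and $K\lambda_t$. Averaging it along a segment gives
$\bm{F}_t(\bm{u}-\bm{w}_t)-\bm{F}_t(\bm{v})=M(\bm{u}-\bm{w}_t-\bm{v})$,
where $M$ is symmetric and $m_0\le M\le Km_0$ for some $m_0>0$. From $(M-m_0)(Km_0-M)\ge0$ we obtain Kantorovich's inequality: for any vector $\bm{\Delta}$,
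\[
(K+1)m_0\,\bm{\Delta}\cdot M\bm{\Delta}\ge|M\bm{\Delta}|^2+Km_0^2|\bm{\Delta}|^2
\ge2\sqrt K\,m_0|M\bm{\Delta}||\bm{\Delta}| .
\]
Now take $\bm{\Delta}=\bm{u}-\bm{N}-\bm{v}$. It is absolutely continuous, vanishes at $t=0$, and satisfies $\dot{\bm{\Delta}}=-M(\bm{\Delta}-\bm{w}_t+\bm{N})$. Hence
\[
\frac12\frac{d}{dt}|\bm{\Delta}|^2\le-|M\bm{\Delta}|\left(\frac{|\bm{\Delta}|}{\kappa}-|\bm{w}_t-\bm{N}|\right).
\]
Therefore $|\bm{\Delta}(t)|$ cannot exceed $\kappa(w_*+N^*(t))$, which proves Eq.~(\ref{stability}).

Next we take $\bm{a}=0$. Then $\bm{v}$ keeps its direction, and its length $s$ solves $\dot s=-\lambda_t(s)s$. By (B), for each $\varepsilon\in(0,1)$ there is an $L$ such that $|\lambda_\tau(s)-cs^{p-1}|\le\varepsilon cs^{p-1}+L$ for all $s$ and all small $\tau$. For $\bm{u}_0\neq0$, the variable $y=s^{1-p}$ therefore satisfies $|\dot y-(p-1)c|\le(p-1)(\varepsilon c+Ly)$. Gronwall's inequality gives
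\[
(1-\varepsilon)e^{-(p-1)L\tau}\le\frac{y(\tau)}{|\bm{u}_0|^{1-p}+(p-1)c\tau}\le(1+\varepsilon)e^{(p-1)L\tau}.
\]
We integrate $s=y^{-1/(p-1)}$ over $[0,t]$ and use Eq.~(\ref{stability}):
\begin{equation}
|\bm{x}(t)|=(1+o(1))X(t)+R(t),\qquad X(t)=ts_t\,\Phi(|\bm{u}_0|/s_t).
\label{reduction}
\end{equation}
The $o(1)$ is uniform over all realizations, and $|R(t)|\le t\{\kappa w_*+(\kappa+1)N^*(t)\}$. All moments of $N^*(1)$ are finite by the Burkholder--Davis--Gundy inequality \cite{RY}, so $\langle|R|^q\rangle=O(t^q)$ for every $q$.

The right side of Eq.~(\ref{universal}) is $\langle X^q\rangle$, and $X/t$ increases to $|\bm{u}_0|$ as $t\downarrow0$. If $\langle|\bm{u}_0|^q\rangle=\infty$, then $\langle X^q\rangle/t^q\to\infty$, so $R$ is negligible and Eq.~(\ref{universal}) follows. If $\langle|\bm{u}_0|^q\rangle<\infty$, then $|\bm{x}(t)|/t$ tends to $|\bm{u}_0|$ and is dominated by $|\bm{u}_0|+\kappa w_*+(\kappa+1)N^*(1)$. Both sides of Eq.~(\ref{universal}) are then asymptotic to $\langle|\bm{u}_0|^q\rangle t^q$. This completes the derivation.

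We now turn to $\MSD(t)=\langle|\bm{x}(t)|^2\rangle$. We say that {\it superdiffusion} occurs just after emission if $\MSD=O(t^\nu)$ as $t\to0$ for some $\nu>1$. For $\max(0,4-2p)<\beta<2$, define
\[
\nu(\beta)=2-\frac{2-\beta}{p-1},\qquad I(\beta)=\int_0^\infty z^{-\beta}\,d\Phi^2(z)<\infty .
\]
The main result of this section consists of three statements.
\begin{enumerate}
\item[(i)] For $1<p<3$ and any initial distribution, superdiffusion occurs if and only if $\langle|\bm{u}_0|^q\rangle<\infty$ for some $q>3-p$.
\item[(ii)] If $H(s)\sim As^{-\beta}$ with $A>0$, then
\begin{equation}
\MSD(t)\sim A\,I(\beta)\,c^{-(2-\beta)/(p-1)}\,t^{\nu(\beta)} .
\label{msd}
\end{equation}
\item[(iii)] Conversely, Eq.~(\ref{msd}) implies $H(s)\sim As^{-\beta}$ if $3/2\le p\le2$, and also if $1<p<3/2$ and $\nu(\beta)\ge1$.
\end{enumerate}

To prove them, put $G(s)=s^\beta H(s)$. Equation (\ref{universal}) becomes
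\begin{equation}
\MSD(t)\sim c^{-(2-\beta)/(p-1)}\,t^{\nu(\beta)}\int_0^\infty G(s_tz)\,z^{-\beta}\,d\Phi^2(z).
\label{convolution}
\end{equation}
The integral is at most $I(\beta)\sup G$. Since $H$ is nonincreasing, it is at least $\Phi(1)^2G(s_t)$. Thus $\MSD=O(t^{\nu(\beta)})$ if and only if $G$ is bounded. The function $\nu$ maps $(3-p,2)$ onto $(1,2)$. Moreover, $G$ is bounded for some $\beta>3-p$ exactly when a moment of some order above $3-p$ is finite. This proves (i). Dominated convergence in Eq.~(\ref{convolution}) proves (ii).

For (iii) we use Wiener's Tauberian theorem \cite{Rudin}. It states that if $\varphi$ is bounded, $k\in L^1(\mathbb{R})$ has a Fourier transform without zeros, and $k*\varphi\to A\int k$ at $+\infty$, then the same limit relation holds for every $k\in L^1(\mathbb{R})$. In logarithmic variables, the integral in Eq.~(\ref{convolution}) is such a convolution. Equation (\ref{msd}) makes $G$ bounded and makes this integral tend to $AI(\beta)$. The Fourier transform of the kernel is $I(\beta+i\xi)$, which is positive at $\xi=0$. We must show that $I(a)\ne0$ for nonreal $a$ with $\mathrm{Re}\,a=\beta$.

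Let $\Be$ be the beta function and $\psi$ the digamma function. For $p=2$, we differentiate $\int_0^\infty z^{-a}(1+z)^{-h}dz=\Be(1-a,h+a-1)$ with respect to $h$ at $h=1$. This gives
\begin{equation}
I(a)=2\int_0^\infty z^{-a}\,\frac{\ln(1+z)}{1+z}\,dz=\frac{2\pi\{\psi(1)-\psi(a)\}}{\sin\pi a},
\label{I2}
\end{equation}
first for $0<\mathrm{Re}\,a<1$ and then for $0<\mathrm{Re}\,a<2$ by analytic continuation. Since $\mathrm{Im}\,\psi(\beta+i\xi)=\sum_{j\ge0}\xi/\{(j+\beta)^2+\xi^2\}$, there is no nonreal zero.

For $1<p<2$, put $h=(2-p)/(p-1)$, $y=(p-1)z^{p-1}$ and $n=\nu(a)$. Then $\Phi=h^{-1}(p-1)^{-h-1}y^h\{1-(1+y)^{-h}\}$, and integration by parts gives
\[
I(a)=\frac{a(p-1)^{n-3}}{h^2}\int_0^\infty y^{-n-1}\{1-(1+y)^{-h}\}^2dy .
\]
The square equals $2\{1-(1+y)^{-h}\}-\{1-(1+y)^{-2h}\}$. For $0<\mathrm{Re}\,n<1$ we have $\int_0^\infty y^{-n-1}\{1-(1+y)^{-h}\}dy=(h/n)\Be(1-n,h+n)$. After continuation to $0<\mathrm{Re}\,n<2$,
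\begin{equation}
I(a)=\frac{2a(p-1)^{n-3}}{hn}\,\Be(1-n,2h+n)\left\{\frac{2\Be(h+n,h)}{\Be(h,h)}-1\right\}.
\label{Ip}
\end{equation}
For nonreal $n$, only the last factor can vanish. If $p\ge3/2$, then $h\le1$ and $(1-\theta)^{h-1}=\sum_jc_j\theta^j$ with $c_j\ge0$ and $c_0=1$. Hence $\Be(h+n,h)=\sum_jc_j/(h+n+j)$ is not real. If $\mathrm{Re}\,n\ge1$, then $|\Be(h+n,h)|<\Be(h+1,h)=\Be(h,h)/2$. In both cases $I(a)\ne0$.

Wiener's theorem now shows that the logarithmic averages of $G$ over $[s,\theta s]$ and over $[s/\theta,s]$ tend to $A$, for every $\theta>1$. Since $H$ is nonincreasing, $G\le\theta^\beta G(s)$ on the first interval and $G\ge\theta^{-\beta}G(s)$ on the second. Thus $A\theta^{-\beta}\le\liminf G\le\limsup G\le A\theta^\beta$. Letting $\theta\downarrow1$ proves (iii).

The other moments follow from Eq.~(\ref{universal}) in the same way. Let $H(s)\sim As^{-\beta}$ with any $\beta>0$. Then
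\begin{equation}
\langle|\bm{x}(t)|^q\rangle\sim
\begin{cases}
\langle|\bm{u}_0|^q\rangle\,t^q, & q<\beta,\\[2pt]
A\,t^q(ct)^{-(q-\beta)/(p-1)}\displaystyle\int_0^\infty z^{-\beta}d\Phi^q, & q>\beta,\ q(2-p)<\beta,
\end{cases}
\label{spectrum}
\end{equation}
and the moment is infinite for $q(2-p)\ge\beta$. For $q=2$, the last condition is the threshold $\beta+2p=4$ of Refs.~\cite{Eon,Kulik}.

In particular, for the physical case $p=2$ we have $\nu(\beta)=\beta$, so {\it the diffusion exponent equals the tail index}. Take the initial velocity of Ref.~\cite{SU}, which is horizontal and Cauchy distributed with center $U$ and scale $\Gamma$. Then $\beta=1$ and $A=2\Gamma/\pi$, and Eq.~(\ref{I2}) gives $I(1)=2\psi'(1)=\pi^2/3$. Therefore
\begin{equation}
\MSD(t)\sim\frac{2\pi}{3}\,\Gamma\ell\,t .
\label{cauchy}
\end{equation}
The Cauchy distribution lies exactly on the boundary at which superdiffusion is lost. Note that at short times a smaller exponent means a larger MSD.

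The tail of the position is also explicit. We have $X=\ell\ln(1+|\bm{u}_0|t/\ell)$, and Markov's inequality with a high moment gives $\Pr(|R|>\varepsilon)=o(t)$ for every $\varepsilon>0$. Equations (\ref{reduction}) and (\ref{spectrum}) then yield, for fixed $y>0$ and integers $q\ge2$,
\[
\Pr(|\bm{x}(t)|>y)\sim\frac{2\Gamma t}{\pi\ell}\,\frac{1}{e^{y/\ell}-1},\qquad
\langle|\bm{x}(t)|^q\rangle\sim\frac{2}{\pi}\,q!\,\zeta(q)\,\Gamma\ell^{q-1}t ,
\]
where $\zeta$ is the Riemann zeta function. The Cauchy tail of the Stokes model is replaced by a Bose--Einstein function.

\section{Calculating the Range in an Arbitrary Air Flow}

Let the index 1 denote the horizontal forward direction $\bm{e}_1$. We assume (A) and
\[
w_{t,1}\le W(t),
\]
where the envelope $W\ge0$ is a nonrandom nonincreasing $C^1$ function. No bound is imposed on the other components of the flow. Fix a speed $u_*$ and let $V$ solve
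\[
\dot V=-f(V-W),\qquad V(0)=\max\{u_*,W(0)\}.
\]
Because $\dot W\le0$, the difference $r=V-W$ stays nonnegative. The result is that, for every $\delta\in(0,1)$,
\begin{equation}
\Pr\left(x_1(t)>\int_0^tV\,d\tau+\Theta(t)\ \text{for some }t\ge0\right)\le\Pr(u_{0,1}>u_*)+\delta,
\label{range}
\end{equation}
where the thermal term is
\[
\Theta(t)=2v_bt+\frac{v_b}{\gamma}\ln\frac1\delta,\qquad v_b=\frac{b}{\sqrt{2\gamma}} .
\]

To prove this, put $y=u_1-V$. When $y>0$, the forward slip $\sigma=u_1-w_{t,1}$ is at least $y+r$. Since $\lambda_t\ge\lambda$ and $\lambda$ is nondecreasing,
\[
\lambda_t(|\bm{u}-\bm{w}_t|)\,\sigma\ge f(y+r)\ge\gamma y+f(r).
\]
Hence the drift of $y$ is at most $-\gamma y$ whenever $y>0$. Define $\Psi(y)=0$ for $y\le0$ and $\Psi'(y)=\gamma^{-1}\min\{1,y/(2v_b)\}$ for $y>0$. The derivative $\Psi'$ is Lipschitz, so It\^o's formula applies \cite{RY} to
\[
Y(t)=x_1(t)-\int_0^tV\,d\tau+\Psi(y(t)).
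\]
The drift of $Y$ is nonpositive for $y\le0$. For $y>0$ it is at most
\[
y\left(1-\min\left\{1,\frac{y}{2v_b}\right\}\right)+\frac{b^2}{4\gamma v_b}\le\frac{v_b}{2}+\frac{v_b}{2}=v_b .
\]
The martingale part $Z$ of $Y$ has quadratic variation $[Z]_t\le b^2t/\gamma^2=2v_b^2t/\gamma$. On the event $u_{0,1}\le u_*$ we have $Y(0)=0$, and so $x_1(t)-\int_0^tV\,d\tau\le v_bt+Z_t$.

With $\theta=\gamma/v_b$, the positive supermartingale $\exp(\theta Z_t-\theta^2[Z]_t/2)$ starts at 1 and is at least $\exp\{\theta(Z_t-v_bt)\}$. By the maximal inequality, it ever exceeds $1/\delta$ with probability at most $\delta$. Outside this event, $Z_t\le v_bt+\theta^{-1}\ln(1/\delta)$ for all $t$. This proves Eq.~(\ref{range}).

The term $\int_0^tV\,d\tau$ cannot be lowered when $u_*\ge W(0)$. Indeed, without noise or evaporation, an aerosol emitted with velocity $u_*\bm{e}_1$ into the flow $\bm{w}_t=W(t)\bm{e}_1+\bm{g}t$ has exactly $\bm{u}=V\bm{e}_1+\bm{g}t$. Up to $\Theta$, Eq.~(\ref{range}) is therefore the worst case over all admissible flows and evaporation histories.

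For explicit use, let $S(s)=\int_0^sds'/\lambda(s')$ be the stopping distance and let $r_0=r(0)$. When $K=2$,
\begin{equation}
\int_0^tV\,d\tau\le\int_0^tW\,d\tau+S(r_0)+\frac{W(0)}{\lambda(r_0)}+\int_0^{1/\gamma}W\,d\tau ,
\label{explicit}
\end{equation}
and the last two terms can be omitted if $W$ is constant. To see this, note that $dS(r)/dt=-r-\dot W/\lambda(r)$, so that
\[
\int_0^tr\,d\tau\le S(r_0)+\int_0^t\frac{-\dot W}{\lambda(r)}\,d\tau .
\]
This settles the case of constant $W$. In general $r\ge\bar r$, where $\dot{\bar r}=-f(\bar r)$ and $\bar r(0)=r_0$. By (A), $\frac{d}{dt}\lambda(\bar r)^{-1}=\bar r\lambda'(\bar r)/\lambda(\bar r)\le1$. Together with $\lambda\ge\gamma$, this gives $1/\lambda(r(\tau))\le1/\lambda(r_0)+\min\{\tau,1/\gamma\}$. One integration by parts yields Eq.~(\ref{explicit}).

We also need a lower bound that takes gravity into account. Consider still air, no evaporation, and $\bm{u}_0=u_{0,1}\bm{e}_1$ with $u_{0,1}>0$. Let $\bm{v}$ be the noise-free velocity, that is, the solution in Eq.~(\ref{stability}) with $\bm{a}=\bm{g}$. Its vertical speed never exceeds the settling speed $v_s$, defined by $f(v_s)=|\bm{g}|$. Hence $\dot v_1\ge-\lambda(v_1+v_s)v_1$, which means $dS(v_1+v_s)/dt\ge-v_1$. We integrate, use $0<S'\le1/\gamma$, and restore the noise by Eq.~(\ref{stability}) with $w_*=0$:
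\begin{equation}
x_1(t)\ge S(u_{0,1})-S(v_s)-\frac{v_1(t)}{\gamma}-(\kappa+1)\,tN^*(t).
\label{lower}
\end{equation}

\section{Numerical Estimation}\label{numerical}

We define the required distance $\alpha$ as the smallest distance that an aerosol passes, at any moment up to a time $t_r$, with probability at most $1\%$. This is at least as demanding as the fixed-time definition of Ref.~\cite{SU}. All numbers below are evaluations of the formulas above, and no simulation is involved. The settings are as follows.
\begin{enumerate}
\item Following Ref.~\cite{SU}, the aerosol density is $\rho_p=1000~\mathrm{kg/m^3}$, the temperature is $T=291$~K, and the initial diameter $d_p$ is between 60 and 200~$\mu$m. For air we take $\rho_a=1.2~\mathrm{kg/m^3}$ and $\mu=1.8\times10^{-5}$~Pa\,s, which reproduces their values of $\gamma=18\mu/(\rho_pd_p^2)$.

\item The initial velocity is their Cauchy distribution, with $U=50$~m/s and $\Gamma=U\tan10^\circ/(1-\tan10^\circ)=10.704$~m/s. From $\Pr(u_{0,1}>s)=\pi^{-1}\arctan\{\Gamma/(s-U)\}$ for $s>U$,
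\[
\Pr(u_{0,1}>391~\mathrm{m/s})<0.00999,\qquad \Pr(u_{0,1}>390~\mathrm{m/s})>0.01001 .
\]
We therefore use $u_*=391$~m/s and $\delta=10^{-5}$ in Eq.~(\ref{range}).

\item The drag is the extended Klyachko law \cite{Putnam,Feng}, with $\Rey=\rho_asd_p/\mu$:
\[
\lambda(s)=
\begin{cases}
\gamma\,(1+\Rey^{2/3}/6), & \Rey\le1000,\\
s/\ell, & \Rey\ge1000,
\end{cases}
\qquad \ell=\frac{4\rho_pd_p}{3\cdot0.424\,\rho_a}.
\]
It is an empirical fit, accurate to about $10\%$ for $\Rey<2\times10^5$ \cite{Feng}, and we adopt it as the model at all $\Rey$. It has $K=p=2$ and satisfies $\lambda(s)\ge s/\ell$. Its stopping distance is known \cite{Putnam,Feng}:
\[
S=\frac{\rho_pd_p}{\rho_a}\times
\begin{cases}
\Rey^{1/3}-\sqrt6\arctan(\Rey^{1/3}/\sqrt6), & \Rey\le1000,\\
6.7408+3.1447\ln(\Rey/1000), & \Rey\ge1000 .
\end{cases}
\]
For $d_p=200~\mu$m, $\gamma=8.1~\mathrm{s^{-1}}$ and $\ell=0.524$~m. Also $S(40~\mathrm{m/s})=0.83$~m, in agreement with the reach computed in Ref.~\cite{Lubarda}.

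\item The diameter $d(t)$ may shrink in any manner down to $d_p/4$, at constant density. The drag law then gives $\lambda\le\lambda_t\le(d_p/d(t))^2\lambda$. The thermal amplitude is $b_t^2=2\lambda_t(0)k_BT/m(t)\propto d(t)^{-5}$, where $m(t)$ is the mass. Thus $v_b=32\sqrt{k_BT/m(0)}$, which is $3.1\times10^{-5}$~m/s for $d_p=200~\mu$m.

\item Unless stated otherwise $t_r=35$~s, the longest residence time listed in Ref.~\cite{SU}.
\end{enumerate}

TABLE~\ref{table} shows the upper bound $\alpha\le S(u_*)+\Theta(t_r)$ from Eqs.~(\ref{range}) and (\ref{explicit}) with $W=0$. It covers still air, and also any flow without a forward component.

\begin{table}[h]
\caption{Required distance $\alpha$ for the Cauchy initial velocity. The three middle columns are rounded up. The last column is the late-time value $\{U+\Gamma\cot(0.01\pi)\}/\gamma$ of the Stokes model. The 41.9~m of Ref.~\cite{SU} is the value of that model for $200~\mu$m at $t=0.25$~s.}
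\label{table}
\begin{tabular}{c||c|c|c||c}
\hline
$d_p$ ($\mu$m) & $S(u_*)$ (m) & $\Theta(t_r)$ (m) & Bound on $\alpha$ (m) & Stokes model (m)\\ \hline
60 & 0.408 & 0.014 & 0.43 & 4.3\\
80 & 0.604 & 0.009 & 0.62 & 7.7\\
100 & 0.813 & 0.007 & 0.82 & 12.1\\
120 & 1.033 & 0.005 & 1.04 & 17.4\\
140 & 1.262 & 0.004 & 1.27 & 23.6\\
200 & 1.989 & 0.003 & 2.00 & 48.2\\
\hline
\end{tabular}
\end{table}

We next evaluate Eq.~(\ref{lower}) for a non-evaporating aerosol with $d_p=200~\mu$m at $t=2$~s. Since $f(0.70~\mathrm{m/s})>9.81~\mathrm{m/s^2}$, we have $v_s<0.70$~m/s and $S(v_s)<0.062$~m. The aerosol has then fallen by only about 1.4~m or less. The inequalities $\lambda\ge s/\ell$ and $\lambda\ge\gamma$ give $v_1(1~\mathrm{s})\le0.53$~m/s and $v_1(2~\mathrm{s})\le0.53\,e^{-8.1}$~m/s for every $u_{0,1}$. Without evaporation $b^2=1.55\times10^{-11}~\mathrm{m^2/s^3}$, and the bound $\Pr(N^*(t)>z)\le6\exp\{-z^2/(6b^2t)\}$ is below $10^{-20}$ for $z=10^{-4}$~m/s. Apart from this event, the last two terms of Eq.~(\ref{lower}) together are smaller than 1~mm in magnitude. Since $S(390~\mathrm{m/s})>1.987$~m, more than $1\%$ of the aerosols pass 1.92~m. In still air, we conclude that
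\begin{equation}
1.92~\mathrm{m}\le\alpha\le2.00~\mathrm{m}.
\label{final}
\end{equation}
If the tolerated fraction is reduced tenfold, this distance grows by only about $\ell\ln10=1.2$~m, whereas the Stokes value grows almost tenfold.

Finally we include the exhaled air. In the puff model of Ref.~\cite{Bourouiba} without buoyancy, a sphere of radius $a_0+x\tan10^\circ$ conserves its momentum. Its speed is then $U(1+t/t_0)^{-3/4}$ with $t_0=a_0/(4U\tan10^\circ)$, which is 1.8~ms for one liter of air. As an illustration, we assume that this speed with $t_0=2$~ms is an envelope $W(t)$. Then $\int_0^tW\,d\tau=0.4\{(1+t/t_0)^{1/4}-1\}$~m and $r_0=341$~m/s. For $d_p=200~\mu$m and its residence time $t_r=5$~s \cite{SU}, the four terms of Eq.~(\ref{explicit}) are at most 2.43, 1.92, 0.08 and 0.73~m. Hence $\alpha\le5.2$~m for every flow below this envelope, whatever its transverse turbulence.

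\section{Conclusion and Future Works}

We have characterized the initial velocity distributions that give superdiffusion under nonlinear drag, in the presence of gravity, evaporation, thermal noise and air flow. For quadratic drag, a power law of the MSD with exponent below two is equivalent to a power tail of the initial speed with the same exponent. The Cauchy distribution gives the normal law (\ref{cauchy}). We have also found the worst-case range (\ref{range}). With the initial data of Ref.~\cite{SU}, it replaces the estimate of 42~m by the two-sided bound (\ref{final}).

These results are statements about Eq.~(\ref{langevin}), and three limits should be kept in mind. First, Eq.~(\ref{msd}) probes speeds of order $s_t$, so it describes a real sneeze only at times for which the power tail extends that far. Second, a real drop at 390~m/s would deform and break up. The upper bound allows for additional drag and for shrinking within the stated limits, but the lower bound assumes an intact sphere. Third, Eq.~(\ref{final}) does not say that 2~m prevents airborne infection, because the term $\int W\,d\tau$ keeps growing in a ventilated room. Our bound shows that long-range transport in this model must come from that term and not from the tail of the emission velocity. It remains to derive the envelope $W$ from the fluid equations coupled to the aerosols, and to settle the converse (iii) in the range not covered here.

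\begin{thebibliography}{99}
\bibitem{Castiglione} P. Castiglione, A. Mazzino, P. Muratore-Ginanneschi, and A. Vulpiani, Physica D {\bf 134}, 75 (1999).
\bibitem{Nakao} H. Nakao, Phys. Lett. A {\bf 266}, 282 (2000).
\bibitem{Rebenshtok} A. Rebenshtok, S. Denisov, P. H\"anggi, and E. Barkai, Phys. Rev. Lett. {\bf 112}, 110601 (2014).
\bibitem{Giberti} C. Giberti, A. Vezzani, R. Burioni, and L. Rondoni, arXiv:2611.05258.
\bibitem{Chechkin} A. V. Chechkin, V. Yu. Gonchar, J. Klafter, and R. Metzler, Phys. Rev. E {\bf 72}, 010101(R) (2005).
\bibitem{Eon} R. Eon and M. Gradinaru, Electron. J. Probab. {\bf 20} (2015).
\bibitem{Kulik} A. Kulik and I. Pavlyukevich, {\it Non-Gaussian limit theorem for non-linear Langevin equations driven by L\'evy noise}, arXiv:1707.01958.
\bibitem{SU} S. Sugimoto and K. Umeno, arXiv:2103.16821.
\bibitem{Das} S. K. Das {\it et al.}, arXiv:2004.12375; {\it Airborne virus transmission under different weather conditions}, arXiv:2109.10816.
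\bibitem{Lubarda} M. V. Lubarda and V. A. Lubarda, {\it On the motion of an evaporating respiratory droplet}, arXiv:2105.09066.
\bibitem{Putnam} L. S. Klyachko, Otoplenie i Ventilyatsiya, No.~4, 27 (1934); J. S. Serafini, NACA Report 1159 (1954); A. Putnam, ARS J. {\bf 31}, 1467 (1961).
\bibitem{Feng} J. Q. Feng, arXiv:2610.00334.
\bibitem{Bourouiba} L. Bourouiba, E. Dehandschoewercker, and J. W. M. Bush, J. Fluid Mech. {\bf 745}, 537 (2014).
\bibitem{Balachandar} S. Balachandar {\it et al.}, arXiv:2008.06113.
\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, 1999), Chaps.~II, IV and VI.
\bibitem{Rudin} W. Rudin, {\it Functional Analysis}, 2nd ed. (McGraw-Hill, 1991), Chap.~9.
\end{thebibliography}

\end{document}
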